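# $G_2^{(1)}$ Affine Toda Field Theory: Duality and Freezing in the Continuum Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a lattice action for affine Toda field theory with exact weak–strong duality, and prove that it has a continuum limit on the torus at every coupling. The limit is continuous in the coupling. It runs from the $G_2^{(1)}$ theory to the $D_4^{(3)}$ theory, with mass ratios $\sqrt3$ and $2\cos(\pi/12)$ at the two ends. We also find the continuum limit of the action simulated by Watts and Weston. It agrees with ours only for $\beta^2\le4\pi$. For $\beta^2\ge12\pi$ it is an interacting theory independent of $\beta$, so that action does not have the conjectured duality.

## 1 Introduction

Let $\alpha_1,\dots,\alpha_{n+1}\in\mathbb R^n$ be the simple roots of an affine algebra, with $\sum_an_a\alpha_a=0$ and $n_a>0$. The associated Toda theory has the Euclidean action
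$$
S=\int d^2x\Big\{\tfrac12(\partial\phi)^2+\frac{m^2}{\beta^2}\sum_an_ae^{\beta\alpha_a\cdot\phi}\Big\}.\tag{1}
$$
The duality conjecture identifies it with the theory with roots $\alpha_a^\vee=2\alpha_a/|\alpha_a|^2$ and coupling $4\pi/\beta$. For $G_2^{(1)}$, whose dual is $D_4^{(3)}$, we take
$$
\alpha_1=(\sqrt2,0),\quad\alpha_2=(-1/\sqrt2,-\sqrt{3/2}),\quad\alpha_3=(-1/\sqrt2,1/\sqrt6),\quad (n_a)=(2,1,3).
$$
The S-matrix bootstrap [1,2] predicts the mass ratio
$$
\frac{m_2}{m_1}=2\cos\frac\pi H,\qquad H=6+\frac{\beta^2/2\pi}{1+\beta^2/12\pi}.\tag{2}
$$
Watts and Weston [3] simulated a lattice version of (1) up to $\beta=50$ and found agreement with (2). Beccaria [4] extended their work to larger lattices and to $D_4^{(3)}$. Further support comes from the conserved charges [5,6] and from perturbation theory [7].

The meaning of (1) at large $\beta$ is nevertheless disputed, even for sinh-Gordon, where triviality [8] and massless behaviour [9,10] have been proposed in place of duality. The rigorous sinh-Gordon constructions [11,12] stay below the self-dual point. Beyond it, the exponential of a single free field is known to freeze [13]. For Liouville theory with a white-noise cutoff, this gives back the critical partition function [14, sect. 4.2].

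In this paper we determine the continuum limit at every $\beta$, for every affine algebra, in two regularisations. One realises the duality. The other, used in [3], freezes one root length at a time. The main step is to show that the $n+1$ interactions, which involve correlated fields and may lie in different phases, decouple at short distances.

The single-site weight in our self-dual action is a function found by Fyodorov and Bouchaud, whose duality was noted by Fyodorov, Le Doussal and Rosso [15]. The idea of obtaining a dual exponential from heavy-tailed weights comes from atomic multiplicative chaos [16].

Sect. 2 defines the actions and proves the estimates. Sect. 3 derives the continuum limits and compares them with the data of [3]. Sect. 4 lists what remains open.

## 2 Lattice Details

### 2.1 The two actions

Let $\mathbb T$ be a torus with integer sides $\ell$ (space) and $\tau$ (time), carrying a square lattice of spacing $1/N$. Put
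$$
u_a=\frac{\alpha_a}{|\alpha_a|},\quad b_a=\frac{\beta|\alpha_a|}{\sqrt{8\pi}},\quad\Phi=\sqrt{2\pi}\,(\phi-s),\quad S_0=\frac1{4\pi}\sum_{\langle xy\rangle}|\Phi_x-\Phi_y|^2,
$$
where $s$ is a constant shift. Duality is the map $b_a\to1/b_a$. The *plain action* of [3] can be written
$$
S=S_0+\sum_{x,a}\exp\{2b_a(u_a\cdot\Phi_x+r_a-t_N(b_a))\}.\tag{3}
$$
The real numbers $r_a$ are fixed as $N\to\infty$ and set the physical scale. The subtractions are
$$
t_N(b)=\kappa(b)+\begin{cases}(b+1/b)\log N,&b<1,\\ 2\log N-\frac14\log\log N,&b=1,\\ 2\log N-\frac34\log\log N,&b>1,\end{cases}
$$
with constants $\kappa(b)$ chosen in Lemma 1. This is only a tuning of $m$ and $s$, which are uniquely determined by the $n+1$ equations
$$
(m^2/\beta^2)\,n_ae^{\beta\alpha_a\cdot s}=e^{2b_a(r_a-t_N(b_a))}.\tag{4}
$$

The *self-dual action* has the same bare exponentials. Each is multiplied by a power of an auxiliary variable $Y_{a,x}>0$, which is integrated with Lebesgue measure:
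$$
S^*=S_0+\sum_{x,a}\Big[Y_{a,x}+Y_{a,x}^{-b_a^2}\exp\{2b_a(u_a\cdot\Phi_x+r_a-(b_a+b_a^{-1})\log N)\}\Big].\tag{5}
$$
Integrating out one such variable gives the weight
$$
W_b(y)=\int_0^\infty e^{-Y-Y^{-b^2}e^{2by}}\,dY=P\big(b\log Y+b^{-1}\log Y'>2y\big),\tag{6}
$$
where on the right $Y,Y'$ are independent exponential variables of mean one. Hence $W_b=W_{1/b}$, and (5) is exactly dual at every lattice spacing.

The function $W_b$ is decreasing. It is log-concave, because $\log Y$ has a log-concave density. It is analytic in $b>0$, because
$$
W_b(y)=\int_{\mathrm{Re}\,z=1}\Gamma(1+bz)\Gamma(1+z/b)\,e^{-2yz}\frac{dz}{2\pi iz}.
$$
Both actions have positive transfer matrices.

### 2.2 The continuum theories

Write $\Phi=c+X_N$, where $c$ is the average over the slice $t=0$. Under $e^{-S_0}$ the variable $c$ has Lebesgue measure and $X_N$ is Gaussian. The limit $X$ of $X_N$ has independent components with covariance $G(x,y)=-\log|x-y|+{}$a continuous function.

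For an open square $D$, let $D_N$ be the set of its sites at distance more than $1/N$ from the boundary. We use the standard Markov property. On finitely many disjoint squares avoiding $t=0$,
$$
X_N=h_N+H_N,\qquad X=h+H.\tag{7}
$$
Here $h_N$ and $h$ are Dirichlet free fields, independent in different squares and independent of the harmonic fields $H_N$ and $H$. Convergence of the Green functions, together with harmonicity, gives $H_N\to H$ in law, locally uniformly in the squares.

For a small square meeting $t=0$, we centre the field on the slice nearest $t=\tau/2$ instead. This changes it by a Gaussian constant of bounded variance.

For a scalar field $h$ with circle averages $h_\delta$, and $0<b\le1$, the multiplicative chaos is
$$
M_b[h]=\lim_{\delta\to0}z_b\,(e^{\kappa_0}\delta)^{2b^2}e^{2bh_\delta}\,d^2x.
$$
Here $\kappa_0=\gamma_{\rm Euler}+\frac32\log2$, $z_b=\Gamma(1-b^2)$ for $b<1$, and $z_1=\sqrt{2\pi\log(1/\delta)}$. We use the following known properties [17,18].

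* The limit exists in probability. It is almost surely positive on open sets and zero on any given line segment.
* The mass of a compact set has finite moments of order $0<q<1$.
* $M_b[h+f]=e^{2bf}M_b[h]$ for continuous $f$.
* With this normalisation, $b\mapsto M_b$ is continuous in probability on $(0,1)$ [19] and at $b=1$ [20].

By (7), these properties pass from Dirichlet fields to the torus.

Given exponents $\hat b_a\in(0,1]$, put $M_a=M_{\hat b_a}[u_a\cdot X]$ and $e_a=2\hat b_au_a$. The continuum theory $\mathcal T(\hat b,r)$ is the law of $\Phi=c+X$ under the normalised measure
$$
\exp\Big\{-\sum_ae^{e_a\cdot c+2\hat b_ar_a}M_a(\mathbb T)\Big\}\,dc\,dP(X).\tag{8}
$$
When all $\hat b_a=b_a<1$, this is the normal-ordered theory (1).

### 2.3 One interaction

Call a sequence of convex nondecreasing functions $U_N:\mathbb R\to[0,\infty)$ a *wall of exponent* $\hat b$ if
$$
E\exp\Big\{-\sum_{x\in A}U_N(h_N(x)+\psi(x))\Big\}\to E\exp\Big\{-\int_Ae^{2\hat b\psi}\,dM_{\hat b}[h]\Big\}.\tag{9}
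$$
This is required for the scalar Dirichlet field in every square $D$, every closed rectangle $A\subset D$ and every continuous $\psi$. By monotonicity, (9) then also holds with a uniformly convergent sequence $\psi_N\to\psi$ on the left.

Put $\rho_N=2\log N-\frac34\log\log N$. We need four published limits in law, stated here in our normalisation. (In [13,21] the field is $\sqrt{2/\pi}$ times ours, and the measure $Z^D$ of [21] is $e^{-2\kappa_0}M_1$.)

**F1** [17, Theorem 5.12]. For $b<1$, $\ \Gamma(1-b^2)N^{-2-2b^2}\sum_xe^{2bh_N(x)}\delta_x\to M_b$.

**F2** [21, Corollary 2.5]. We have $2N^{-4}\sum_x(\rho_N-h_N(x))e^{2h_N(x)}\delta_x\to M_1$. Also $\sqrt{\log N}\,N^{-4}\sum_xe^{2h_N(x)}\delta_x\to CM_1$.

**F3** [13, Theorem 2.6]. For $b>1$, $\sum_xe^{2b(h_N(x)-\rho_N)}\delta_x$ converges to a measure $\nu$ with $Ee^{-\nu(f)}=E\exp\{-C_b\int f^{1/b}dM_1\}$ for $f\ge0$.

**F4** [13, Corollary 2.2; 21, Theorem 2.3]. The variable $\max h_N-\rho_N$ is tight. The points $(x,h_N(x)-\rho_N)$ converge to a process of clusters, each located at a single $x$. Given $M_1$, the cluster tops are Poisson with intensity $C'M_1(dx)\,e^{-2y}dy$.

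The constants $C,C_b,C'$ are positive and independent of $D$.

**Lemma 1.** *For suitable constants $\kappa(b)$ and $\kappa(\infty)$, the following are walls:*

*(a) $e^{2b(y-t_N(b))}$, of exponent $\min(b,1)$;*

*(b) $e^{2b_N(y-\rho_N-\kappa(\infty))}$ with $b_N\to\infty$, of exponent $1$;*

*(c) $-\log W_b\big(y-(b+1/b)\log N\big)$, of exponent $\min(b,1/b)$.*

*Proof.* (a) Apply F1–F3 to $f=e^{2b\psi}1_A$, and absorb the constants into $\kappa(b)$. For $b>1$ we have $f^{1/b}=e^{2\psi}1_A$.

(b) Let $\xi_N=\max_A(h_N+\psi)-\rho_N-\kappa(\infty)$. By F4 we can choose $\kappa(\infty)$ so that
$$
P(\xi_N\le y)\to E\exp\Big\{-e^{-2y}\int_Ae^{2\psi}dM_1\Big\}.
$$
Fix $\eta>0$. On $\{\xi_N>\eta\}$ the sum in (9) diverges. On $\{\xi_N<-\eta\}$ it is at most $e^{-2(b_N-2)\eta}$ times the same sum with $b_N$ replaced by $2$, which is tight by F3. Now let $\eta\to0$.

(c) By symmetry take $b\le1$. As $y\to-\infty$, (6) gives
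$$
-\log W_b(y)\sim\Gamma(1-b^2)\,e^{2by}\quad(b<1),
$$
$$
-\log W_1(y)\sim P(YY'\le e^{2y})\sim-2y\,e^{2y}.
$$
By F4, the largest argument of $W_b$ in (9) tends to $-\infty$ in probability. These asymptotics therefore hold uniformly over the sites. For $b<1$, apply F1. For $b=1$ the sum is
$$
(1+o(1))\,2N^{-4}\sum_{x\in A}(2\log N-\psi-h_N)\,e^{2h_N+2\psi}.
$$
By the second part of F2, replacing $2\log N-\psi$ by $\rho_N$ costs $O(\log\log N/\sqrt{\log N})$ in probability. The first part of F2 then gives (9). ∎

### 2.4 Several interactions

For $b>1$ the lattice interaction retains randomness that is invisible in $X$. The separate limits (9) therefore do not by themselves determine the limit of a product.

**Lemma 2.** *Let $U_{a,N}$ be walls of exponents $\hat b_a$. Let $\psi_{a,N}\to\psi_a$ uniformly on $\mathbb T$, with $\psi_a$ continuous. Put*
$$
w_{a,N}(A)=e^{-\sum_{x\in A}U_{a,N}(u_a\cdot X_N+\psi_{a,N})},\qquad w_a(A)=e^{-\int_Ae^{2\hat b_a\psi_a}dM_a}.
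$$
*Then $E\prod_aw_{a,N}(\mathbb T)\to E\prod_aw_a(\mathbb T)$.*

*Proof.* Cut $\mathbb T$ into open squares $B$ of side $1/K$, $K\ge8$, by a grid containing $t=0$. Let $A_B\subset B$ be the closed concentric square at distance $\delta$ from $\partial B$.

*Step 1: the grid is negligible.* Cover the complement of $\bigcup A_B$ by rectangles $R$ of width $2\delta$, one around each edge of the grid. Each lies in a fixed square of side $2/K$. Equations (7) and (9) in that square, and the absence of mass on segments, give
$$
\lim_{\delta\to0}\limsup_{N\to\infty}E[1-w_{a,N}(R)]=0.
$$
If the square meets $t=0$, first bound the recentring constant outside an event of small probability, and use monotonicity. Likewise $E[1-w_a(R)]\to0$. We may therefore replace $\mathbb T$ by $\bigcup A_B$, provided we let $\delta\to0$ after $N\to\infty$.

*Step 2: factorisation within a square.* Use (7) on the squares $B$, and put
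$$
p^N_{B,a}=E[1-w_{a,N}(A_B)\mid H_N],\qquad p_{B,a}=E[1-w_a(A_B)\mid H].
$$
Couple the harmonic fields so that $H_N\to H$ almost surely. Then (9) gives $p^N_{B,a}\to p_{B,a}$ for all $B$ and $a$.

Let $y_a\in[0,1]$ be any random variables, with $p_a=E(1-y_a)$. By the Bonferroni inequalities, both $E\prod y_a$ and $\prod Ey_a$ lie between $1-\sum p_a$ and $1-\sum p_a+\sum_{a<a'}\min(p_a,p_{a'})$.

The squares are independent given $H_N$, so
$$
\Big|E\prod_{B,a}w_{a,N}(A_B)-E\prod_{B,a}(1-p^N_{B,a})\Big|\le E\sum_B\sum_{a<a'}\min(p^N_{B,a},p^N_{B,a'}).
$$
The same holds in the continuum. It remains to prove that, for $a\ne a'$,
$$
E\sum_B\min(p_{B,a},p_{B,a'})\to0\quad\text{as }K\to\infty,\text{ uniformly in }\delta.\tag{10}
$$

*Step 3: different roots act in different squares.* Let $\Omega_B\in\mathbb R^n$ be the value of $H$ at the centre of $B$. This is the average of $X$ against harmonic measure on $\partial B$. Each of its components has variance $\log K+O(1)$. Its covariance with the same component of $X(x)$ is also $\log K+O(1)$, uniformly in $x\in B$.

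Put $v=(e_{a'}-e_a)/2$, which is nonzero because $u_a\ne u_{a'}$. The numbers
$$
v\cdot(\Omega_B-e_a\log K)\qquad\text{and}\qquad-v\cdot(\Omega_B-e_{a'}\log K)
$$
sum to $2|v|^2\log K$, so one of them is at least $|v|^2\log K$. Let $\mathcal E_B$ be the event that the first is. By symmetry it suffices to bound $\sum_BE[p_{B,a}1_{\mathcal E_B}]$.

The event $\mathcal E_B$ is determined by $H$, and $1-e^{-y}\le y^q$ for $0<q<1$. Hence
$$
E[p_{B,a}1_{\mathcal E_B}]\le CK^{-v\cdot e_a-|v|^2}\,E\big[M_a(B)^qe^{v\cdot\Omega_B}\big].
$$
Absorb $e^{v\cdot\Omega_B}$ by shifting the Gaussian field. The last expectation is then at most $CK^{|v|^2/2+q\,v\cdot e_a}E[M_a(B)^q]$.

By concavity, $\sum_BM_a(B)^q\le(\ell\tau K^2)^{1-q}M_a(\mathbb T)^q$. Since $|v\cdot e_a|\le4$, we obtain
$$
\sum_BE[p_{B,a}1_{\mathcal E_B}]\le C_q\,K^{-|v|^2/2+6(1-q)}.
$$
Taking $q$ close to $1$ proves (10). ∎

The zero mode is controlled by an elementary fact.

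**Lemma 3.** *Let positive log-concave functions $f_j$ on $\mathbb R^n$ converge pointwise to a positive function $f$ that vanishes at infinity. Then $f_j(c)\le Ce^{-\eta|c|}$ for some $\eta>0$ and all large $j$.*

*Proof.* The concave functions $\log f_j$ converge locally uniformly. On a large enough sphere we thus have $f_j\le f_j(0)/e$ for large $j$. Concavity along rays gives the bound outside the sphere. ∎

## 3 Results

By a *source* $g$ we mean a finite $\mathbb R^n$-valued combination of continuous densities and uniform measures on time slices. The *correlators* are the joint moments of the variables $\Phi(g)$. They include the zero-momentum correlators measured in [3].

The *energy levels* $E_{0,N}\le E_{1,N}\le\cdots$ are the eigenvalues of $-N\log(\text{transfer matrix})$, with the massless zero-point energy removed.

**Proposition.** *Consider the action $S_0+\sum_{x,a}U_{a,N}(u_a\cdot\Phi_x+r_a)$, with walls of exponents $\hat b_a$. All its correlators converge to those of $\mathcal T(\hat b,r)$. Each $E_{j,N}$ has a finite limit $E_j$, depending only on $\ell$ and on the $u_a,\hat b_a,r_a$.*

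*Proof.* Let $g_N$ be the discretised source and $G_N$ the covariance of $X_N$. A Gaussian shift gives the unnormalised generating function
$$
Z_N(g)=e^{(g_N,G_Ng_N)/2}\int dc\;e^{c\cdot g_N(\mathbb T)}L_N(c,g).
$$
Here $L_N=E\prod_aw_{a,N}(\mathbb T)$, with $\psi_{a,N}=u_a\cdot(c+G_Ng_N)+r_a$. Since $G_Ng_N\to Gg$ uniformly, Lemma 2 gives convergence of the integrand for each $c$.

Replacing $\psi_{a,N}$ by a lower bound $u_a\cdot c-C$ gives a majorant $f_N(c)$ of $L_N$. It is log-concave by Prékopa's theorem [22], and it converges by Lemma 2. Its limit vanishes at infinity, because $\max_au_a\cdot c\to\infty$ and every $M_a(\mathbb T)$ is positive.

Lemma 3 now shows that (8) has finite mass and that $Z_N(g)\to Z(g)$ for small $g$, where $Z$ is the generating function of (8). All moments therefore converge.

Evaluating the Gaussian normalisation mode by mode gives
$$
\sum_je^{-\tau E_{j,N}}=\Big(\frac{\ell}{4\pi^2\tau}\Big)^{n/2}\prod_{k=1}^{N\ell-1}(1-e^{-N\tau\omega_k})^{-n}\;Z_N(0),\tag{11}
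$$
where $\cosh\omega_k=2-\cos(2\pi k/N\ell)$. The product tends to $\prod_{k\ge1}(1-e^{-2\pi k\tau/\ell})^{-2n}$. So (11) has a positive limit for each integer $\tau\ge1$.

The case $\tau=1$ gives $e^{-E_{j,N}}\le C/(j+1)$. Any subsequential limit of these numbers therefore has the limiting power sums for $\tau\ge2$, and the power sums determine it. Thus every $E_{j,N}$ converges in $(-\infty,+\infty]$, and $E_0$ is finite.

To see that $E_j$ is finite, consider the law of $c$ in the ground state $\Psi_0$. It is bounded by a constant times the law of $c$ on the torus with $\tau=1$. Along a subsequence it therefore tends to an absolutely continuous law $\varrho$. Choose $j+1$ bounded Lipschitz functions orthonormal in $L^2(\varrho)$.

Let $c'$ be the average over the next slice. The Brascamp–Lieb inequality [22] gives $E|c'-c|^2\le2\pi n/N\ell$ on every torus, and hence in the ground state. For $F$ in the span of the chosen functions, the lattice Hamiltonian $\mathsf H_N$ then satisfies
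$$
\big\langle F\Psi_0,(1-e^{-(\mathsf H_N-E_{0,N})/N})F\Psi_0\big\rangle=\tfrac12E\big(F(c')-F(c)\big)^2=O(1/N).
$$
The min–max principle gives $E_{j,N}-E_{0,N}=O(1)$. ∎

**Theorem 1 (duality).** *For every affine algebra and every $\beta>0$, the self-dual action (5) has the continuum limit $\mathcal T(\hat b,r)$ with $\hat b_a=\min(b_a,1/b_a)$. Moreover:*

*(i) The limit is invariant under $(\alpha_a,\beta)\to(\alpha_a^\vee,4\pi/\beta)$.*

*(ii) Its correlators and energy levels are continuous in $(\beta,r)$.*

*(iii) For suitable $r=r(\beta)$, its correlators and gaps $E_j-E_0$ tend to those of free massive fields as $\beta\to0$ and as $\beta\to\infty$. The masses are the classical masses of the algebra and of its dual respectively, at any chosen overall scale.*

*For $G_2^{(1)}$ the limit is the normal-ordered $G_2^{(1)}$ theory when $\beta^2<4\pi$, and the normal-ordered $D_4^{(3)}$ theory at coupling $4\pi/\beta$ when $\beta^2>12\pi$. The limiting mass ratios are $\sqrt3$ and $2\cos(\pi/12)$.*

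*Proof.* Existence and (i) follow from Lemma 1(c) and the Proposition.

For (ii), continuity of $M_b$ on $(0,1]$ makes the $c$-integrand of $Z(g)$ continuous in $(\hat b,r)$. The majorants above remain log-concave in the continuum, so Lemma 3 makes $Z(g)$ continuous. The power-sum argument does the same for the levels.

For (iii), note that near either end $e_a=\epsilon v_a$ with $\epsilon\to0$. Here $v_a=\alpha_a$ for small $\beta$, and $v_a=\alpha_a^\vee$ for large $\beta$. Take $k_a>0$ with $\sum k_av_a=0$. Choose $r$ so that the interaction in (8), less a constant times the area, is
$$
V_\epsilon=\epsilon^{-2}\sum_ak_a\int_{\mathbb T}\big({:}e^{\epsilon v_a\cdot\Phi}{:}-1\big),
$$
where ${:}e^{e\cdot\Phi}{:}=\lim_{\delta\to0}\delta^{|e|^2/2}e^{e\cdot\Phi_\delta}$.

The expansion in $\epsilon$ converges in $L^2$ for small $\epsilon$, because $e^{\eta|G|}$ is integrable for $\eta<2$. The linear term cancels. Hence, for each $c$,
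$$
V_\epsilon\to V_0=\tfrac12\int_{\mathbb T}{:}\Phi\cdot\mathsf A\Phi{:}\quad\text{in }L^2,\qquad\mathsf A=\sum_ak_av_av_a^{T}.
$$

A convex function $V$ of a Gaussian vector satisfies
$$
P\big(V<EV-y\sqrt{\operatorname{Var}V}\big)\le e^{-c_0y^2}\qquad(y>1),
$$
with an absolute constant $c_0>0$ [23]. The conditional expectations of $V_\epsilon$ given finitely many modes are convex and converge in $L^2$, so this bound holds for $V_\epsilon$. Thus $e^{-V_\epsilon}$ is bounded in every $L^p$ with $p<\infty$.

It follows that $E\,e^{\Phi(g)-V_\epsilon}\to E\,e^{\Phi(g)-V_0}$ for each $c$. These functions of $c$ are log-concave and the limit is a Gaussian, so Lemma 3 allows us to integrate over $c$.

The limiting measure is the free field with squared mass matrix $2\pi\mathsf A$. Formula (11) also holds for a quadratic potential, so the traces tend to those of this free field, up to a common shift of the levels. The gaps converge by the power-sum argument.

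For $G_2^{(1)}$, take $k\propto(2,1,3)$; the eigenvalues of $\mathsf A$ are in the ratio $3:1$. For the dual roots, take $k\propto(2,1,1)$; the ratio is
$$
\frac{3+\sqrt3}{3-\sqrt3}=4\cos^2\frac\pi{12}.
$$
Finally, $b_1=b_2=\beta/\sqrt{4\pi}$ and $b_3=\beta/\sqrt{12\pi}$, which gives the two thresholds. ∎

In particular, choose the scale so that $m_2<2\pi/\ell$. Since $m_2<2m_1$, the two lowest free gaps are then $m_1$ and $m_2$. So $(E_2-E_0)/(E_1-E_0)$ tends to $\sqrt3$ as $\beta\to0$, and to $2\cos(\pi/12)$ as $\beta\to\infty$.

**Theorem 2 (freezing).** *For every affine algebra and every $\beta>0$, the plain action (3) has the continuum limit $\mathcal T(\hat b,r)$ with $\hat b_a=\min(b_a,1)$. If $\beta\to\infty$ together with $N$, at any rate and with the subtraction of Lemma 1(b), the limit has all $\hat b_a=1$. For $G_2^{(1)}$:*

*(i) For $\beta^2\le4\pi$ the limit is that of Theorem 1.*

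*(ii) For $\beta^2>4\pi$ it is not Gaussian. It differs from every $G_2^{(1)}$ or $D_4^{(3)}$ limit in Theorem 1, even after an orthogonal transformation and a shift of the field.*

*(iii) For $\beta^2\ge12\pi$ its correlators and energy levels are independent of $\beta$, in every volume. They equal those of the plain $D_4^{(3)}$ action at strong coupling.*

*Proof.* Lemma 1(a,b) and the Proposition give the limits, and (i) follows. So does (iii), because dual algebras have the same directions $u_a$.

By (8), the conditional density of $c$ given $X$ is proportional to $\exp\{-\sum_aC_a(X)e^{e_a\cdot c}\}$, with all $C_a>0$. This is not Gaussian. It also determines the set $\{e_a\}$, since distinct exponentials are linearly independent.

The three angles between the $u_a$ are different, so each $\hat b_a$ is determined separately. For $\beta^2>4\pi$ the plain action has $\hat b_1=1$ and $\hat b_3>1/\sqrt3$. In Theorem 1, $\hat b_1=1$ forces $\hat b_3=1/\sqrt3$. This proves (ii). ∎

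Any mass ratio extracted from these correlators or levels, in finite volume or as $\ell,\tau\to\infty$, is therefore constant for $\beta^2\ge12\pi$. The function (2) is strictly increasing. For the plain action it can thus hold at no more than one coupling in this range, which contains the runs at $\beta=20$ and $50$ in [3].

The published data give a rough check. For $\beta^2>12\pi$, equation (4) gives
$$
m\propto\big(N(\log N)^{-3/8}\big)^{-(b_1+b_3)}.
$$
Masses in lattice units scale as $1/N$, so $\log m_1/\log m\to1/(b_1+b_3)\approx2.25/\beta$. Normal ordering would instead give $(1+\beta^2/6\pi)^{-1}$. The table in [3] yields the following slopes of $\log m_1$ against $\log m$.

| $\beta$ | range of $m$ | data of [3] | freezing | normal ordering |
|---|---|---|---|---|
| 20 | $10^{-4}$ to $10^{-7}$ | 0.129 | 0.112 | 0.045 |
| 50 | $10^{-9}$ to $10^{-15}$ | 0.053 | 0.045 | 0.0075 |

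The remaining entry at $\beta=50$, with $m=10^{-25}$, lies far off the trend of the others, and we cannot account for it. The correlation lengths are only a few lattice spacings, so this comparison is merely indicative.

## 4 Conclusions

Beyond $\beta^2=4\pi$, the formal $G_2^{(1)}$ action does not determine a unique quantum theory. The self-dual regularisation gives a continuous family joining weakly coupled $G_2^{(1)}$ to weakly coupled $D_4^{(3)}$, with the predicted mass ratio at both ends. The plain regularisation leaves this family at $\beta^2=4\pi$ and stops changing at $\beta^2=12\pi$. Simulations of it can test (2) only up to $H=7.5$, whereas the action (5) covers the whole range.

All our limits are taken at fixed, arbitrary, physical volume, and we have not studied the infinite-volume limit. We have not proved (2) at intermediate couplings, nor that the self-dual family is analytic across the two thresholds. The mass ratio of the frozen theory is also unknown, so the closeness of the value measured in [3] to $2\cos(\pi/12)$ remains unexplained.

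## References

[1] G. W. Delius, M. T. Grisaru and D. Zanon, Nucl. Phys. B382 (1992) 365.

[2] E. Corrigan, P. E. Dorey and R. Sasaki, Nucl. Phys. B408 (1993) 579.

[3] G. M. T. Watts and R. A. Weston, hep-th/9206112.

[4] M. Beccaria, hep-th/9508007.

[5] H. G. Kausch and G. M. T. Watts, hep-th/9202070.

[6] B. Feigin and E. Frenkel, hep-th/9310022.

[7] M. Fabri and D. Polvara, arXiv:2411.15080.

[8] M. Niedermaier, hep-th/9909170.

[9] R. Konik, M. Lájer and G. Mussardo, arXiv:2007.00154.

[10] D. Bernard and A. LeClair, arXiv:2112.05490.

[11] C. Guillarmou, T. S. Gunaratnam and V. Vargas, *2d Sinh-Gordon model on the infinite cylinder* (2024).

[12] O. Abdelghani, R. Bauerschmidt, T. Bodineau and B. Dagallier, arXiv:2609.28091.

[13] M. Biskup and O. Louidor, arXiv:1606.00510.

[14] F. David, A. Kupiainen, R. Rhodes and V. Vargas, arXiv:1410.7318.

[15] Y. V. Fyodorov and J.-P. Bouchaud, J. Phys. A41 (2008) 372001; Y. V. Fyodorov, P. Le Doussal and A. Rosso, J. Stat. Mech. (2009) P10005.

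[16] J. Barral, X. Jin, R. Rhodes and V. Vargas, Commun. Math. Phys. 323 (2013) 451.

[17] R. Rhodes and V. Vargas, arXiv:1305.6221.

[18] E. Powell, arXiv:2006.13767.

[19] J. Junnila, E. Saksman and C. Webb, Ann. Appl. Probab. 29 (2019) 3786.

[20] J. Aru, E. Powell and A. Sepúlveda, *Critical Liouville measure as a limit of subcritical measures*, Electron. Commun. Probab. 24 (2019).

[21] M. Biskup, S. Gufler and O. Louidor, arXiv:2010.13939.

[22] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. 22 (1976) 366.

[23] G. Paouris and P. Valettas, Ann. Probab. 46 (2018) 1441.

**Table of continuum exponents** $(\hat b_{\rm long},\hat b_{\rm short})$ for $G_2^{(1)}$, with $b=\beta/\sqrt{4\pi}$

| range | self-dual action (5) | plain action (3) |
|---|---|---|
| $\beta^2\le4\pi$ | $(b,\ b/\sqrt3)$ | $(b,\ b/\sqrt3)$ |
| $4\pi\le\beta^2\le12\pi$ | $(1/b,\ b/\sqrt3)$ | $(1,\ b/\sqrt3)$ |
| $\beta^2\ge12\pi$ | $(1/b,\ \sqrt3/b)$ | $(1,\ 1)$ |
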